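\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\Relint}{\mathrm{Relint}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\rat}{\mathrm{rat}}

\begin{document}

\title[Weighted Ehrhart reciprocity via affine charts]{Weighted Ehrhart reciprocity via Verdier duality\\ on affine toric charts}
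\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 52B20, 32S35}
\keywords{Lattice polytopes, Ehrhart polynomial, reciprocity, toric varieties, mixed Hodge modules, Euler characteristic}

\begin{abstract}
We give a short proof of the reciprocity and purity theorem of Maxim and Sch\"urmann for the weighted Ehrhart polynomial of a lattice polytope $P$, with coefficients in a mixed Hodge module complex which is (virtually) constant along the orbits of the toric variety $X_P$. Each lattice point of $\ell P$ singles out an affine chart of $X_P$. We show that the value of the polynomial at $\ell$ is the sum of the Hodge polynomials of these charts, and that its value at $-\ell$ is the same sum with compact supports. Reciprocity is then Verdier duality, applied to each summand. The proof uses no characteristic classes, coherent duality, resolutions or vanishing theorems. Classical Ehrhart theory is not assumed: we obtain polynomiality and reciprocity together from one finite difference identity, without triangulations. The description of the polynomial by Hirzebruch classes is recovered at the end.
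\end{abstract}

\maketitle

\section{Introduction}

In \cite{MS1}, Maxim and Sch\"urmann attach a weighted Ehrhart polynomial to a lattice polytope and a suitable complex of mixed Hodge modules on its toric variety. Their main theorem matches the substitution $\ell\mapsto-\ell$ with the duality of mixed Hodge modules. It contains Ehrhart--Macdonald reciprocity \cite{Eh,Mac}, as well as a purity formula of Beck--Gunnells--Materov \cite{BGM} for Stanley's $g$-polynomials. We prove this theorem using only the formal calculus of mixed Hodge modules and the additivity of the Euler characteristic.

\subsection{Faces, orbits and charts}
Fix a lattice $M$ of rank $n$ and an $n$-dimensional lattice polytope $P\subset M_\bR$. Write $X$ for the projective toric variety of its inner normal fan, and $D$ for the ample divisor defined by $P$; see \cite{CLS,Fu1}. Faces are always non-empty. A face $Q\preceq P$ determines a cone $\sigma_Q$ of the fan and an orbit $j_Q:O_Q\hookrightarrow X$, with $O_Q\simeq(\bC^*)^{\dim Q}$. The closure of this orbit and the affine open chart of $\sigma_Q$ are, respectively,
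\[
V_Q=\bigsqcup_{G\preceq Q}O_G,\qquad U_Q=\bigsqcup_{G\succeq Q}O_G .
\]
For a point $p\in P$ we put $U(p):=U_Q$, where $Q$ is the face whose relative interior $\Relint(Q)$ contains $p$. Thus $U(p)$ is the union of the orbits $O_G$ with $p\in G$.

\subsection{Weighted Ehrhart polynomials}
A \emph{weight function} $f$ assigns to each face $Q$ a Laurent polynomial $f_Q(y)\in\bZ[y^{\pm1}]$. For $\ell\in\bZ_{>0}$ one sets
\begin{equation}\label{def}
E_{P,f}(\ell,y):=\sum_{Q\preceq P}f_Q(y)\,(1+y)^{\dim Q}\,|\Relint(\ell Q)\cap M| .
\end{equation}
We will see that this is a polynomial in $\ell$, which gives it a meaning for all $\ell\in\bZ$.

Geometric weights come from classes $\alpha\in K_0(\MHM(X))$. Choose a point in each orbit $O_Q$, and let $\alpha_Q$ be the stalk of $\alpha$ there. It is a virtual mixed Hodge structure, so it has a Hodge polynomial $\chi_y(\alpha_Q)\in\bZ[y^{\pm1}]$.

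\begin{df}[\cite{MS1}]
The class $\alpha$ is \emph{virtually stratum-wise constant} if
\[
\alpha=\sum_{Q\preceq P}\alpha_Q\cdot\delta_Q,\qquad\text{where }\ \delta_Q:=[(j_Q)_!\bQ^H_{O_Q}] .
\]
We denote the group of these classes by $\cK$. For $\alpha\in\cK$ we put $E_{P,\alpha}:=E_{P,f}$, with $f_Q=\chi_y(\alpha_Q)$.
\end{df}

The central assertion of \cite[Theorem 6.10]{MS1}, stated in full as Theorem \ref{main} below, is the \emph{reciprocity formula}
\begin{equation}\label{introrec}
E_{P,\alpha}(-\ell,y)=E_{P,\bD\alpha}(\ell,1/y),\qquad\alpha\in\cK .
\end{equation}
The proof in \cite{MS1} computes the Hodge--Chern class of $\alpha$ by toric resolutions. It converts the result into a lattice point count by singular Riemann--Roch and Danilov's formulae \cite{Dan}, and then uses the compatibility of the Hodge--Chern class with Grothendieck duality.

The sequel \cite{MS2} develops an equivariant version of this theory. It also describes the action of $\bD$ on weight functions by an explicit formula, justified both through the $g$-polynomials and geometrically. As observed in the introduction of \cite{MS2}, this formula makes \eqref{introrec} equivalent to classical reciprocity for all faces of $P$. That reduction is the closest precedent for the present note.

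\subsection{Reciprocity, one lattice point at a time}
For $U\subset X$ open, let $\chi_y(U;\alpha)$ and $\chi^c_y(U;\alpha)$ be the Hodge polynomials of the cohomology and of the compactly supported cohomology of $U$ with coefficients in $\alpha$. We show in Proposition \ref{sum} that, for $\ell>0$,
\begin{equation}\label{introsum}
\begin{split}
E_{P,\alpha}(\ell,y)&=\sum_{m\in\ell P\cap M}\chi_y\big(U(m/\ell);\alpha\big),\\
E_{P,\alpha}(-\ell,y)&=\sum_{m\in\ell P\cap M}\chi^c_y\big(U(m/\ell);\alpha\big).
\end{split}
\end{equation}
Verdier duality exchanges the two kinds of cohomology, so \eqref{introrec} holds term by term. The weights of $\bD\alpha$ never have to be computed.

The first line of \eqref{introsum} holds because $U_Q$ retracts onto $O_Q$. Playing such a contraction against duality is a standard device of Kazhdan--Lusztig theory; see \cite{KL,DL} and the survey \cite{Pr}.

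The second line follows from additivity and Ehrhart--Macdonald reciprocity. The latter is itself a case of \eqref{introrec}, so we prove it as well. Here we build on Sam's finite difference argument \cite{Sam}, which treats simplices first and then uses a triangulation and M\"obius inversion. Jochemko \cite[Theorem 2.1]{Jo} obtained such a recursion for the non-negative dilates of any polytope by projecting from a simplex. It is equivalent to an identity of Lawrence \cite[Lemma 5]{La}; see also \cite{PK} for the use of Euler integration in this setting. We project a signed pair of opposite orthants instead, and this treats positive and negative dilates in one step.

\subsection{Structure of the paper}
Section \ref{s2} lists the formal properties of mixed Hodge modules that we use. Section \ref{s3} computes the two Hodge polynomials of a chart, and Section \ref{s4} proves the Ehrhart--Macdonald theorem. The main theorem follows in Section \ref{s5}. Section \ref{s6}, which is not needed for that proof, deduces from \eqref{introsum} the expression of $E_{P,\alpha}$ by Hirzebruch classes. No result of \cite{MS1,MS2} is assumed anywhere.

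\section{Hodge polynomials via mixed Hodge modules}\label{s2}

Let $R=K_0(\MHM(pt))$ be the Grothendieck ring of graded-polarizable mixed $\bQ$-Hodge structures, and $u=[\bQ(-1)]$. The Hodge polynomial is the ring homomorphism
\[
\chi_y:R\to\bZ[y^{\pm1}],\qquad [H]\mapsto\sum_p\dim\Gr_F^pH_\bC\cdot(-y)^p .
\]
It sends $u$ to $-y$, and $\chi_y([H^\vee])=\chi_{1/y}([H])$. For a complex variety $Y$ we write $1_Y=[\bQ^H_Y]$. Restriction always means $*$-pullback. We use the following parts of Saito's formalism \cite[Section 4]{Sa2}; see also \cite[Section 4]{Sc}.

\begin{enumerate}
\item[(M1)] The categories $D^b\MHM(Y)$ carry functors $f^*,f_*,f_!,\boxtimes,\bD$, with the usual adjunction and base change isomorphisms. They lift the corresponding functors on constructible complexes along a functor $\rat$, which detects isomorphisms and sends $\MHM(Y)$ to perverse sheaves. The functors $f^*,f_*,f_!,\bD$ commute with $\boxtimes$. In particular, $f^*,f_*,f_!$ are $R$-linear on Grothendieck groups.
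\item[(M2)] For a stratification of $Y$ by subvarieties $j_S:S\hookrightarrow Y$, every class satisfies $\alpha=\sum_S(j_S)_!(\alpha|_S)$.
\item[(M3)] The functor $\bD$ is an involution, commutes with open restriction, and satisfies $\bD f_!=f_*\bD$. On a point it is $H\mapsto H^\vee$. If $Y$ is smooth of dimension $d$, then $\bD1_Y=u^{-d}1_Y$.
\end{enumerate}

For $a:Y\to pt$ and a class $\alpha$ on $Y$, or on a variety containing $Y$, put
\[
\chi_y(Y;\alpha):=\chi_y\big(a_*(\alpha|_Y)\big),\qquad \chi^c_y(Y;\alpha):=\chi_y\big(a_!(\alpha|_Y)\big).
\]
Both are $R$-linear in $\alpha$, where $R$ acts on $\bZ[y^{\pm1}]$ through $\chi_y$. By (M3), for $U\subset X$ open and any class $\alpha$ on $X$,
\begin{equation}\label{verdier}
\chi^c_y(U;\alpha)=\chi_{1/y}(U;\bD\alpha).
\end{equation}
Since $H^1(\bC^*)=\bQ(-1)$, a torus $O=(\bC^*)^d$ has
\begin{equation}\label{torus}
\chi_y(O;1_O)=(1+y)^d,\qquad \chi^c_y(O;1_O)=(-1-y)^d .
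\end{equation}

By (M2), a class on $X$ belongs to $\cK$ if and only if its restriction to each orbit $O$ lies in $R\cdot1_O$. So $\cK$ is the $R$-module spanned by the $\delta_Q$.

A complex $\cM\in D^b\MHM(X)$ is called \emph{stratum-wise constant} if $\rat(\cM)$ has constant cohomology sheaves on every orbit. The usual rigidity argument shows that such complexes need no separate treatment.

\begin{lem}\label{rigid}
If $\cM$ is stratum-wise constant, then $[\cM]\in\cK$.
\end{lem}

\begin{proof}
Let $a:O\to pt$ be the constant map of a $d$-dimensional orbit, and let $\cN\in\MHM(O)$ be a cohomology object of $\cM|_O$. Then $\rat(\cN)$ is a constant sheaf placed in degree $-d$. Put $H=H^{-d}(a_*\cN)$. The truncation map $H[d]\to a_*\cN$ is adjoint to a map $a^*H[d]\to\cN$. This is an isomorphism, because it becomes one under $\rat$. Hence each $[\cN]$ lies in $R\cdot1_O$, and so does their alternating sum $[\cM|_O]$.
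\end{proof}

\section{Computations on affine toric charts}\label{s3}

Splitting off the sublattice spanned by $\sigma_Q$ gives a product decomposition
\begin{equation}\label{product}
U_Q\simeq Z\times O_Q ,
\end{equation}
where $Z$ is an affine toric variety with a fixed point $o$; see \cite[Section 2.1]{Fu1}. The orbits in $U_Q$ are the products of the orbits of $Z$ with $O_Q$, and $O_Q$ itself is $\{o\}\times O_Q$.

A lattice point in $\Relint(\sigma_Q)$ defines a one-parameter subgroup $\lambda$ for which every non-constant monomial on $Z$ has positive weight. The map $(s,x)\mapsto\lambda(s)x$ therefore extends continuously to $s=0$, with value $o$. Letting $s$ run through $[0,1]$ contracts each non-empty closed invariant subset of $Z$, within itself, to $o$.

\begin{prop}[Hodge polynomials of a chart]\label{chart}
Let $\alpha\in\cK$ and $f_G=\chi_y(\alpha_G)$. Then $\bD\alpha\in\cK$, and for every face $Q$,
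\begin{align}
\chi_y(U_Q;\alpha)&=f_Q(y)\,(1+y)^{\dim Q},\label{ord}\\
\chi^c_y(U_Q;\alpha)&=\sum_{G\succeq Q}f_G(y)\,(-1-y)^{\dim G}.\label{cpt}
\end{align}
\end{prop}

\begin{proof}
For the first assertion we use the product structure, as is done in \cite[Lemma 5.5]{MS1}. Under \eqref{product} we have $\alpha|_{U_Q}=\beta\boxtimes1_{O_Q}$ for some class $\beta$ on $Z$, because each $\delta_G|_{U_Q}$ has this form. Then
\[
(\bD\alpha)|_{U_Q}=u^{-\dim Q}\,\bD\beta\boxtimes1_{O_Q},
\]
whose restriction to $\{o\}\times O_Q$ lies in $R\cdot1_{O_Q}$. As $Q$ is arbitrary, $\bD\alpha\in\cK$.

The classes $[\bQ^H_{V_G}]=\sum_{G'\preceq G}\delta_{G'}$ span $\cK$, by unitriangularity. So it suffices to prove \eqref{ord} for $\alpha=[\bQ^H_{V_G}]$. The left side is then the Hodge polynomial of $H^*(U_Q\cap V_G;\bQ)$. If $Q\not\preceq G$, this intersection is empty and $f_Q=0$. If $Q\preceq G$, then $f_Q=1$, and the contraction above shows that $O_Q\hookrightarrow U_Q\cap V_G$ is a homotopy equivalence. Being algebraic, this inclusion induces an isomorphism of mixed Hodge structures on cohomology. Now \eqref{torus} gives \eqref{ord}.

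Formula \eqref{cpt} follows from \eqref{torus} by applying $a_!$ to $\alpha|_{U_Q}=\sum_{G\succeq Q}\alpha_G\cdot\delta_G|_{U_Q}$.
\end{proof}

\section{Lattice point counting via the Euler characteristic}\label{s4}

The compactly supported Euler characteristic $\chi_c$ is additive on sets defined by finitely many strict or weak linear inequalities. It therefore defines a linear, translation invariant functional $\int(-)\,d\chi_c$ on the span of their indicator functions; see, e.g., \cite[Chapter 3]{BS}. A non-empty polytope has $\chi_c=1$, and the relative interior of a $k$-dimensional polytope has $\chi_c=(-1)^k$.

\begin{prop}[Ehrhart--Macdonald]\label{EM}
For a lattice polytope $Q\subset M_\bR$ of dimension $d$, the following function on $\bZ$ is a polynomial:
\[
L_Q(\ell):=\begin{cases}|\ell Q\cap M|&\text{if }\ell\ge0,\\ (-1)^d\,|\Relint(\ell Q)\cap M|&\text{if }\ell<0.\end{cases}
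\]
\end{prop}

\begin{proof}
Let $v_1,\dots,v_r$ be the vertices of $Q$, and $\theta$ the indicator function of $[0,\infty)$. On $\bR^r$, consider
\[
\rho(t):=\prod_{i=1}^r\theta(t_i)-\prod_{i=1}^r\big(\theta(t_i)-1\big).
\]
This function equals $1$ on $\bR_{\ge0}^r$, equals $(-1)^{r-1}$ on $\bR_{<0}^r$, and vanishes elsewhere. When the second product is expanded, its top term cancels the first product, and each remaining term omits a variable. So $\rho$ is killed by taking a difference in every variable. With $|\epsilon|=\sum\epsilon_i$, this reads
\begin{equation}\label{diff}
\sum_{\epsilon\in\{0,1\}^r}(-1)^{|\epsilon|}\rho(t+\epsilon)=0 .
\end{equation}

For $m\in M$ and $\ell\in\bZ$, put
\[
A(m,\ell):=\Big\{t\in\bR^r:\ \sum t_iv_i=m,\ \sum t_i=\ell\Big\},\qquad \psi(m,\ell):=\int_{A(m,\ell)}\rho\,d\chi_c .
\]
The set $A(m,\ell)$ is empty or an affine space of dimension $r-1-d$. It meets $\bR_{\ge0}^r$ exactly when $\ell\ge0$ and $m\in\ell Q$. The intersection is then a polytope, so $\psi(m,\ell)=1$. It meets $\bR^r_{<0}$ exactly when $\ell<0$ and $m\in\Relint(\ell Q)$, because $\Relint(Q)$ consists of the convex combinations of the $v_i$ with all coefficients positive. The intersection is then a relatively open polytope of dimension $r-1-d$, so $\psi(m,\ell)=(-1)^{r-1}(-1)^{r-1-d}=(-1)^d$. In all other cases $\psi(m,\ell)=0$. Hence $\sum_{m\in M}\psi(m,\ell)=L_Q(\ell)$ for every $\ell\in\bZ$.

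Integrating \eqref{diff} over $A(m,\ell)$ gives
\begin{equation}\label{rec}
\sum_{\epsilon\in\{0,1\}^r}(-1)^{|\epsilon|}\,\psi\Big(m+\sum\epsilon_iv_i,\ \ell+|\epsilon|\Big)=0 .
\end{equation}
Since the $v_i$ lie in $M$, summing over $m\in M$ yields $\sum_k(-1)^k\binom rkL_Q(\ell+k)=0$. Thus the $r$-th difference of $L_Q$ vanishes on all of $\bZ$, and $L_Q$ is a polynomial.
\end{proof}

\section{Applications to weighted Ehrhart theory}\label{s5}

Since $M=-M$, definition \eqref{def} can be written as
\begin{equation}\label{poly}
E_{P,f}(\ell,y)=\sum_{Q\preceq P}f_Q(y)\,(-1-y)^{\dim Q}\,L_Q(-\ell).
\end{equation}
By Proposition \ref{EM}, the right side is a polynomial in $\ell$. It is therefore the unique polynomial extension of \eqref{def} to all $\ell\in\bZ$.

\begin{prop}[Summation over charts]\label{sum}
The two formulae \eqref{introsum} hold for all $\alpha\in\cK$ and $\ell\in\bZ_{>0}$.
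\end{prop}

\begin{proof}
Put $f_Q=\chi_y(\alpha_Q)$. By \eqref{ord}, each lattice point of $\Relint(\ell Q)$ contributes $f_Q(y)(1+y)^{\dim Q}$ to the first sum, as it does to \eqref{def}. By \eqref{cpt}, the second sum equals
\[
\sum_{m\in\ell P\cap M}\ \sum_{G\ni m/\ell}f_G(y)\,(-1-y)^{\dim G}=\sum_{G\preceq P}f_G(y)\,(-1-y)^{\dim G}\,|\ell G\cap M| .
\]
This is $E_{P,\alpha}(-\ell,y)$, by \eqref{poly}.
\end{proof}

\begin{thm}[Reciprocity and purity, after Maxim--Sch\"urmann]\label{main}
Let $\alpha\in K_0(\MHM(X))$ be virtually stratum-wise constant, for instance the class of a stratum-wise constant complex. Then so is $\bD\alpha$, and for all $\ell\in\bZ$,
\begin{equation}\label{r1}
E_{P,\alpha}(-\ell,y)=E_{P,\bD\alpha}(\ell,1/y).
\end{equation}
If in addition $\alpha$ is the class of a self-dual pure Hodge module of weight $w$, or more generally if $\bD\alpha=u^{-w}\alpha$, then
\begin{equation}\label{r2}
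E_{P,\alpha}(-\ell,y)=(-y)^w\,E_{P,\alpha}(\ell,1/y).
\end{equation}
Finally, for every weight function $f$ and every integer $\ell\ge0$,
\begin{equation}\label{r3}
E_{P,f}(-\ell,y)=\sum_{Q\preceq P}f_Q(y)\,(-1-y)^{\dim Q}\,|\ell Q\cap M| .
\end{equation}
\end{thm}

\begin{proof}
Stratum-wise constant complexes are covered by Lemma \ref{rigid}, and $\bD\alpha\in\cK$ by Proposition \ref{chart}. For $\ell>0$, Proposition \ref{sum} and \eqref{verdier} give
\begin{align*}
E_{P,\alpha}(-\ell,y)&=\sum_{m\in\ell P\cap M}\chi^c_y\big(U(m/\ell);\alpha\big)\\
&=\sum_{m\in\ell P\cap M}\chi_{1/y}\big(U(m/\ell);\bD\alpha\big)=E_{P,\bD\alpha}(\ell,1/y).
\end{align*}
Both ends are polynomials in $\ell$, so \eqref{r1} holds for all $\ell$. Self-duality in weight $w$ means $\bD\cM\simeq\cM(w)$, so that $\bD[\cM]=u^{-w}[\cM]$. Since $\chi_{1/y}(u^{-w})=(-y)^w$, formula \eqref{r2} follows from \eqref{r1}. Formula \eqref{r3} is \eqref{poly} evaluated at $-\ell$.
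\end{proof}

\begin{example}[Intersection cohomology]
Under \eqref{product} we have $IC_{U_Q}\simeq IC_Z\boxtimes\bQ_{O_Q}[\dim Q]$, so $IC^H_X$ is stratum-wise constant. It is self-dual of weight $n$. Hence \eqref{r2} holds with $w=n$ for the class of $IC^H_X[-n]$. When $0$ is interior to $P$, the weights of this class are known to be the $g$-polynomials $g_{Q^\circ}(-y)$ of the dual faces of the polar polytope \cite{DL,Fi,Sa3}. One thus obtains the case $\varphi=1$ of \cite[Theorem 1.3]{BGM}, as in \cite{MS1}.
\end{example}

\begin{rem}[Duality on weight functions]
Although we did not need it, the explicit formula of \cite{MS2} can be read off by inserting \eqref{ord} and \eqref{cpt} into \eqref{verdier}:
\[
\chi_y\big((\bD\alpha)_Q\big)=\sum_{G\succeq Q}(1+y)^{\dim G-\dim Q}\,(-y)^{-\dim G}\,\chi_{1/y}(\alpha_G).
\]
\end{rem}

\begin{rem}[Polynomial factors]
The same proof allows a polynomial function $\varphi$ on $M_\bR$, as in \cite{BGM,MS2}. Put $L_Q^\varphi(\ell)=\sum_m\varphi(m)\psi(m,\ell)$. Multiply \eqref{rec} by $\varphi(m)$ and sum over $m$. Translating $\varphi$ changes it only in lower degree, so induction on $\deg\varphi$ shows that the $r$-th difference of $L^\varphi_Q$ is a polynomial on $\bZ$. Hence so is $L_Q^\varphi$. Applying this to $m\mapsto\varphi(-m)$, we find as in Proposition \ref{sum} that
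\[
E^\varphi_\alpha(\ell,y):=\sum_{m\in\ell P\cap M}\varphi(m)\,\chi_y\big(U(m/\ell);\alpha\big)\qquad(\ell>0)
\]
is a polynomial in $\ell$, whose value at $-\ell$ is $\sum_{m\in\ell P\cap M}\varphi(-m)\,\chi^c_y(U(m/\ell);\alpha)$. For homogeneous $\varphi$, \eqref{verdier} then gives the reciprocity formula of \cite{MS2}:
\[
E^\varphi_\alpha(-\ell,y)=(-1)^{\deg\varphi}E^\varphi_{\bD\alpha}(\ell,1/y).
\]
\end{rem}

\section{Comparison with Hirzebruch classes}\label{s6}

In \cite[Proposition 6.1]{MS1}, the polynomial $E_{P,\alpha}$ is identified with a twisted Hodge polynomial. We now recover this identification. Following \cite{BSY,Sc}, put
\[
\DR_y([\cM]):=\sum_p\big[\Gr^F_{-p}\DR(\cM)\big](-y)^p,\qquad T_{y*}:=td_*\circ\DR_y .
\]
Here the graded de Rham complexes define classes of coherent sheaves, and $td_*$ is the Todd class transformation. We use three standard facts.

\begin{enumerate}
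\item[(C1)] $\DR_y$ is $R$-linear and commutes with proper pushforward. If $i:W\setminus B\hookrightarrow W$ is the complement of a simple normal crossing divisor in a smooth variety, then $\DR_y(i_*1_{W\setminus B})=\sum_p[\Omega^p_W(\log B)]\,y^p$. See \cite[Section 2.3]{Sa1}, \cite[Proposition 3.11]{Sa2} and \cite[Section 5]{Sc}.
\item[(C2)] For a line bundle $\mathcal L$ and a coherent sheaf $\mathcal F$ on $X$, one has $\chi(X,\mathcal L\otimes\mathcal F)=\int_Xch(\mathcal L)\cap td_*([\mathcal F])$. See \cite[Section 18.3]{Fu2}.
\item[(C3)] A globally generated line bundle on a complete toric variety has no higher cohomology, and its sections have a basis indexed by the lattice points of its polytope. See \cite[Proposition 4.3.3 and Theorem 9.2.3]{CLS}.
\end{enumerate}

\begin{prop}[Twisted Hodge polynomial]
For $\alpha\in\cK$ and $\ell\in\bZ$,
\[
E_{P,\alpha}(\ell,y)=\chi\big(X,\DR_y(\alpha)\otimes\cO_X(\ell D)\big)=\int_Xe^{\ell[D]}\cap T_{y*}(\alpha).
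\]
In particular, $E_{P,\alpha}(0,y)=\chi_y(X;\alpha)$.
\end{prop}

\begin{proof}
The second equality is (C2). So all three terms are polynomials in $\ell$, and we may assume $\ell>0$. They are also $R$-linear in $\alpha$. Since $\bD$ is an involution of $\cK$, the classes $(j_G)_*1_{O_G}=u^{\dim G}\,\bD\delta_G$ span $\cK$. We may therefore take $\alpha=(j_G)_*1_{O_G}$. Put $d=\dim G$.

The cohomology of $U(p)$ with these coefficients is that of $U(p)\cap O_G$. This intersection is $O_G$ if $p\in G$, and is empty otherwise. By \eqref{introsum} and \eqref{torus},
\[
E_{P,\alpha}(\ell,y)=(1+y)^d\,|\ell G\cap M| .
\]

For the middle term we argue as in \cite{MS1}. Let $\pi:W\to V_G\subset X$ be a toric resolution, with boundary $B=W\setminus O_G$. The logarithmic differentials of the torus coordinates trivialize $\Omega^1_W(\log B)$. So (C1) and the projection formula give
\[
\chi\big(X,\DR_y(\alpha)\otimes\cO_X(\ell D)\big)=(1+y)^d\,\chi\big(W,\pi^*\cO_X(\ell D)\big).
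\]
The bundle $\pi^*\cO_X(\ell D)$ is globally generated, and its polytope is a lattice translate of $\ell G$. By (C3), its Euler characteristic is $|\ell G\cap M|$, as required. The last assertion follows from (C1), applied to $X\to pt$.
\end{proof}

\end{document}
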